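\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\def\ca{\mathring}
\def\ep{\varepsilon}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\pr{{\rm pr}}
\def\dv{\mathop{\rm div}\nolimits}

\begin{document}

\title{Conditional probability matching by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of DiCiccio, Kuffner and Young on second-order conditional probability matching in models with an ancillary statistic. It rests on one divergence identity for a posterior pivot. Integrated over the parameter, the identity locates the posterior quantile. Integrated over the data, it gives a recursion for the sampling moments of the pivot, whose first two steps produce the matching conditions in their final form. The terms of order $n^{-1}$ in the pivot are never evaluated.
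\end{abstract}

\maketitle

\section{Introduction}

A prior is second-order probability matching for a scalar interest parameter if the posterior $1-\alpha$ quantile, based on a sample of size $n$, has frequentist coverage $1-\alpha+O(n^{-3/2})$. Welch \& Peers (1963) and Peers (1965) found the differential equation that reduces the coverage error to $O(n^{-1})$. Mukerjee \& Dey (1993) and Mukerjee \& Ghosh (1997) found the further equation needed for second-order matching. When the model has an ancillary statistic, the relevant coverage is conditional. DiCiccio, Kuffner \& Young (2012, Theorem 1) showed that a second-order matching prior keeps its accuracy conditionally if it also satisfies a conditional form of the Welch--Peers equation.

Their proof compares the posterior and sampling cumulants of a mean-adjusted signed root likelihood ratio statistic. It draws on formulae of DiCiccio \& Stern (1993, 1994a,b) for two Bartlett factors, for the mean and variance of the statistic, and for the orders of its higher cumulants, and a long reduction is needed to reach the second matching equation. Alternatively, one could repeat in the conditional model the shrinkage calculation of Mukerjee \& Ghosh (1997); see Bickel \& Ghosh (1990) and Datta \& Mukerjee (2004, Ch.~2). That route requires the posterior density and quantile explicitly to order $n^{-1}$, and a limit over auxiliary priors. The proof given here uses none of these results. Its only explicit ingredient is a linear vector field, read off from the cubic term of the log posterior. Each matching equation is a divergence, and it appears as one, through differentiation under the integral sign.

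The tools have a long history. Stein (1985) studied first-order matching through its divergence form. Woodroofe (1986) expanded coverage probabilities averaged over a prior, Weng \& Woodroofe (2000) obtained such expansions by applying Stein's identity to the posterior, and Weng (2010) combined that identity with Hermite polynomials. Our pivot is a Cornish \& Fisher (1938) transformation, and our vector field imitates a coordinate field of the triangular transformation of Rosenblatt (1952). The step that appears to be new is to integrate the same identity over the sample space, at a fixed parameter value, and to iterate it.

\section{Notation}

Let $L(\theta)$ be the log likelihood based on data $Y$, where $\theta=(\theta^1,\ldots,\theta^{q+1})$ and $\psi=\theta^1$ is of interest. The true value is $\theta_0$, the prior density is $\pi$, and $\psi_l$ is the posterior $1-\alpha$ quantile of $\psi$. Put $K=L+\log\pi$, $\ep=n^{-1/2}$ and $z=\Phi^{-1}(1-\alpha)$, where $\Phi$ and $\varphi$ are the standard normal distribution and density functions. The Hermite polynomials are given by $H_0=1$ and $H_m(t)=tH_{m-1}(t)-H'_{m-1}(t)$, and satisfy $H_m'=mH_{m-1}$.

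We use the arrays of DiCiccio et al.\ (2012). Indices $r,s,\ldots$ run from $1$ to $q+1$, indices $i,j$ run from $2$ to $q+1$, and an index that occurs both up and down is summed. Subscripts on $L$ and $K$ denote derivatives. Write $\lambda_{rs}=E(L_{rs})$, $l_r=L_r$, $l_{rs}=L_{rs}-\lambda_{rs}$, $\lambda_{rs/t}=\partial\lambda_{rs}/\partial\theta^t$, and so on. With $(\lambda^{rs})$ the inverse of $(\lambda_{rs})$, let
\[
\eta=(-\lambda^{11})^{-1/2},\qquad \tau^{rs}=\lambda^{r1}\lambda^{s1}/\lambda^{11},\qquad \nu^{rs}=\lambda^{rs}-\tau^{rs}.
\]
Define the operators $d_r=\ep\,\partial/\partial\theta^r$ and $D_r\kappa=\pi^{-1}\partial(\pi\kappa)/\partial\theta^r$. The first- and second-order matching equations are $\Delta_1=0$ and $\Delta_2=0$, where
\begin{align}
\Delta_1&=D_r(\eta\lambda^{r1}),\label{D1}\\
\Delta_2&=D_r\{(\nu^{rs}+\tfrac13\tau^{rs})\tau^{tu}\lambda_{stu}\}+D_rD_s\tau^{rs}.\label{D2}
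\end{align}

Let $\cC$ be the class of smooth nonrandom functions of $\theta$, possibly depending on $n$, that are $O(1)$ at $\theta_0$ together with each of their derivatives. Let $\cP$ be the class of polynomials in $\ep l_r,\ep l_{rs},\ldots$ with coefficients in $\cC$. We write $X\equiv X'$ when $X-X'\in\ep^3\cP$.

DiCiccio et al.\ (2012) assume that the cumulants of log likelihood derivatives are $O(n)$, and take Laplace and Edgeworth expansions to be valid without listing conditions. We state these assumptions as follows.

\begin{itemize}
\item[(C1)] Near $\theta_0$, $L$ and $\log\pi$ are smooth, and differentiation under the integral sign is permitted. At $\theta_0$, the means and joint cumulants of the derivatives of $L$ are $O(n)$, and the eigenvalues of $(-\lambda_{rs}/n)$ are bounded away from zero.
\item[(C2)] For any $\delta>0$, the following hold, with nonrandom constants, outside an event of probability $O(\ep^3)$. The derivatives of $L$ up to any given order are $O(n)$ uniformly near $\theta_0$. The posterior is proper and gives probability $O(\ep^3)$ to $\{|\theta-\theta_0|>\ep n^\delta\}$.
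\item[(C3)] A statistic $X\in\eta\lambda^{r1}l_r+\ep\cP$ has a valid Edgeworth expansion: for some fixed $N$, uniformly in $t$,
\[
\pr(X\le t)=\Phi(t)-\varphi(t)\sum_{m=1}^N\frac{E\{H_m(X)\}}{m!}H_{m-1}(t)+O(\ep^3).
\]
\end{itemize}

Condition (C3) is the usual two-term expansion, arranged by Hermite polynomials; for sufficient conditions see Bhattacharya \& Ghosh (1978) and Skovgaard (1981). It is needed for one statistic only, and it says nothing about the values of the moments.

\section{A posterior pivot and probability matching}

In this section we find the coverage of $\psi_l$ for any model and prior satisfying (C1)--(C3).

Fix a small $\delta>0$. By (C1), (C2) and Markov's inequality, there is an event $G$ of probability $1-O(\ep^3)$ on which the bounds in (C2) hold and the finitely many variables $\ep l_r,\ep l_{rs},\ldots$ used below are $O(n^\delta)$ at $\theta_0$. On $G$, for large $n$, the function $K/n$ is uniformly strictly concave near $\theta_0$ and has a local maximum at $\bar\theta=\theta_0+O(\ep n^\delta)$. Put $k_{rs}=K_{rs}(\bar\theta)/n$, $k_{rst}=K_{rst}(\bar\theta)/n$, and so on. Let $B=(B^r_s)$ be lower triangular, with positive diagonal and $BB^{\rm T}=(-k_{rs})^{-1}$, and define $x$ by $\theta=\bar\theta+\ep Bx$. Then $x_1$ is an increasing function of $\psi$ alone. The quartic Taylor polynomial of $K(\theta)-K(\bar\theta)$ is
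\[
Q(x)=-\tfrac12|x|^2+\ep P_3(x)+\ep^2P_4(x),\qquad P_3=\tfrac16\sum_{r,s,t}c_{rst}x_rx_sx_t,
\]
where $c_{rst}=k_{uvw}B^u_rB^v_sB^w_t$.

We construct a polynomial pivot and a polynomial vector field,
\[
Z=x_1+\ep f(x_1)+\ep^2g(x_1),\qquad U=(1,0,\ldots,0)^{\rm T}+\ep S(x)+\ep^2T(x),
\]
such that, as polynomials in $\ep$,
\begin{equation}\label{div}
U\cdot\nabla Z=1+O(\ep^3),\qquad \dv U+U\cdot\nabla Q=-Z+O(\ep^3),
\end{equation}
derivatives being taken in $x$. The terms of order $1$ agree. The terms of order $\ep$ require $S_1=-f'$ and $\dv S-x\cdot S+\partial P_3/\partial x_1=-f$. These hold with
\begin{equation}\label{S}
S_1=\tfrac13c_{111}x_1,\qquad S_i=c_{11i}x_1+\tfrac12\sum_jc_{1ij}x_j,
\end{equation}
and $f=-c_{111}(x_1^2+2)/6-\sum_ic_{1ii}/2$. With $J_r=x_r-\partial/\partial x_r$, the terms of order $\ep^2$ require $T_1=(f')^2-g'$ and
\[
g+J_1g'-\sum_iJ_iT_i=J_1\{(f')^2\}-S\cdot\nabla P_3-\partial P_4/\partial x_1 .
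\]
This equation can be solved for any polynomial right-hand side. Expand that side in products of Hermite polynomials. A term $H_m(x_1)$ is produced by $g=H_m/(m+1)$, and a product containing $H_m(x_i)$ with $m\ge1$ is $J_i$ applied to a polynomial. Thus $g$ and $T$ exist, with coefficients that are polynomials in those of $P_3$ and $P_4$. Nothing more about them is needed.

We first integrate (\ref{div}) over the parameter. On $G$, the ball $|x|\le n^{2\delta}$ contains $\theta_0$ and has posterior probability $1-O(\ep^3)$. On this ball $Z$ increases with $\psi$, $\nabla K-\nabla Q=O(\ep^3|x|^4)$, and $\exp\{K-K(\bar\theta)\}$ is within a constant factor of $\exp(-|x|^2/2)$. For real $\zeta$, the function $\chi(t)=[\Phi\{\min(t,\zeta)\}-\Phi(t)\Phi(\zeta)]/\varphi(t)$ solves Stein's equation $\chi'(t)-t\chi(t)=1(t\le\zeta)-\Phi(\zeta)$, and $|\chi|,|\chi'|\le1$ (Chen, Goldstein \& Shao, 2011, Lemma 2.3). By (\ref{div}), for some constant $C$,
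\[
\dv\{e^K\chi(Z)U\}=e^K\bigl[1(Z\le\zeta)-\Phi(\zeta)+O\{\ep^3(1+|x|)^C\}\bigr],
\]
uniformly in $\zeta$. Integrate over the ball and divide by the integral of $e^K$. The boundary term is exponentially small, so the choice $\zeta=Z(\theta_0)$ gives
\begin{equation}\label{post}
\pr(\psi\le\psi_0\mid Y)=\Phi\{Z(\theta_0)\}+O(\ep^3)\quad\text{on }G.
\end{equation}

We next integrate (\ref{div}) over the data. Put $V=BU$, so that $V^rd_r=U\cdot\nabla$, and from now on replace $Z$ and $V$ by their stochastic expansions through order $\ep^3$, which belong to $\cP$. Two routine facts are checked in the Appendix. First, $d_r$ maps $\cP$ into $\cP$, and $E$ maps $\cP$ into $\cC$; remainders therefore keep their order under the operations below. Second, the replacement preserves (\ref{post}) and the rules for differentiating $Z$ and $V$, so that (\ref{div}) becomes
\begin{equation}\label{div2}
V^rd_rZ\equiv1,\qquad d_rV^r+\ep K_rV^r\equiv-Z.
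\end{equation}
Differentiation of $\pi E(X)=\int Xe^K\,dy$ gives $E(d_rX+\ep K_rX)=\ep D_rE(X)$ for $X\in\cP$. Take $X=V^rFH_{m-1}(Z)$, where $F\in\cP$ and $m\ge1$, and sum over $r$. By (\ref{div2}),
\begin{equation}\label{rec}
E\{FH_m(Z)\}\equiv E\{(V^rd_rF)H_{m-1}(Z)\}-\ep D_rE\{V^rFH_{m-1}(Z)\}.
\end{equation}

To use (\ref{rec}) we need only the leading terms of $V^r$ and $V^sd_sV^r$. The first column of $B$ is $B^r_1=-k^{r1}(-k^{11})^{-1/2}$, where $(k^{rs})$ is the inverse of $(k_{rs})$. To leading order, both $x$ and $(k_{rs}-\lambda_{rs}/n)/\ep$ are linear forms in $\ep l_r$ and $\ep l_{rs}$, and $S$ is linear in $x$. Hence
\begin{equation}\label{V}
V^r\in\omega^r+\ep\Lambda^r+\ep^2\cP,\qquad \omega^r=-n^{1/2}\eta\lambda^{r1},
\end{equation}
where $\Lambda^r$ is such a linear form and so has mean zero. Note that $\omega^r\omega^s=-n\tau^{rs}$. By (\ref{S}), the leading term of $V^sd_sV^r$ is $\ep$ times
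\[
\tfrac13B^r_1c_{111}+\sum_iB^r_ic_{11i}=\{(BB^{\rm T})^{rs}-\tfrac23B^r_1B^s_1\}k_{stu}B^t_1B^u_1 .
\]
Replacing each $k$ by the corresponding $\lambda/n$, we obtain
\begin{equation}\label{acc}
V^sd_sV^r\in\ep\gamma^r+\ep^2\cP,\qquad \gamma^r=n(\nu^{rs}+\tfrac13\tau^{rs})\tau^{tu}\lambda_{stu}.
\end{equation}

Write $h_m=E\{H_m(Z)\}$, so that $h_0=1$. With $F=1$, (\ref{rec}) reads
\[
h_m\equiv-\ep D_rE\{V^rH_{m-1}(Z)\}.
\]
Thus $h_m\in\ep\cC$ for every $m\ge1$, and $h_1\equiv-\ep D_r\omega^r=\Delta_1$ by (\ref{V}). For $m\ge2$, apply (\ref{rec}) again to the expectation on the right, now with $F=V^r$. By (\ref{V}) and (\ref{acc}),
\[
h_m\equiv\ep^2\{D_rD_s(\omega^r\omega^sh_{m-2})-D_r(\gamma^rh_{m-2})\}.
\]
For $m=2$ the right-hand side is $-\Delta_2$. For $m\ge3$ it lies in $\ep^3\cC$, since $h_{m-2}\in\ep\cC$. Hence
\begin{equation}\label{mom}
h_1\equiv\Delta_1,\qquad h_2\equiv-\Delta_2,\qquad h_m\equiv0\quad(m\ge3).
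\end{equation}

By (\ref{post}), there is a constant $C$ such that, on $G$, the event $\psi_0\le\psi_l$ is implied by $Z\le z-C\ep^3$ and implies $Z\le z+C\ep^3$. The leading term of $Z$ is that of $x_1$, namely $\eta\lambda^{r1}l_r$, so (C3) applies. With (\ref{mom}) it gives
\begin{equation}\label{cov}
\pr(\psi_0\le\psi_l)=1-\alpha-\varphi(z)(\Delta_1-\tfrac12z\Delta_2)+O(n^{-3/2}).
\end{equation}

\section{Conditional inference}

Let $A$ be ancillary, and condition on $A=a$, where $a$ may vary with $n$. A ring marks a quantity computed in the conditional model, as in $\ca\lambda_{rs}=E(L_{rs}\mid A=a)$. Conditioning changes $L$ by a term free of $\theta$, so it changes neither the posterior nor $\psi_l$. We suppose that the conditional model satisfies (C1)--(C3), and that the two models are close in the following sense.

\begin{itemize}
\item[(C4)] At $\theta_0$, the conditional versions of $\lambda_{rs}$, $\lambda_{rs/t}$, $\lambda_{rs/tu}$, $\lambda_{rst}$ and $\lambda_{rst/u}$ differ from the unconditional ones by $O(n^{1/2})$.
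\end{itemize}

DiCiccio et al.\ (2012, Section 4) make this assumption for every array in their variance formula, and these five are among them. Only finitely many bounds enter our argument, so if the bounds hold in probability over $A$, the conclusion does too.

Their conditional Welch--Peers equation, numbered (4) in their paper, is
\begin{equation}\label{cwp}
\frac{\partial\log\pi}{\partial\theta^r}\ca\lambda^{r1}=\ca\lambda_{rs/t}\ca\lambda^{r1}\ca\lambda^{st}+\tfrac12\ca\eta^2\ca\lambda_{rs/t}\ca\lambda^{r1}\ca\lambda^{s1}\ca\lambda^{t1}.
\end{equation}
Their theorem also records two facts about the signed root statistic $R={\rm sgn}(\hat\psi-\psi)[2\{M(\hat\psi)-M(\psi)\}]^{1/2}$, where $M$ is the profile log likelihood and $\hat\psi$ its maximizer. Let $\mu_B$ and $\sigma_B^2$ be the posterior mean and variance of $R$, let $\ca\mu_F$ be its conditional mean, and let $\ca\sigma_F^2$ be the conditional variance of $R-\mu_B$. As usual, these moments refer to stochastic expansions. We can now state the theorem in full.

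\begin{theorem}
Under the conditions above, if $\pi$ satisfies {\rm(\ref{cwp})} and $\Delta_2=0$, then for every $\alpha\in(0,1)$,
\[
\pr(\psi_0\le\psi_l\mid A=a)=1-\alpha+O(n^{-3/2}).
\]
Moreover, {\rm(\ref{cwp})} alone gives $E(\mu_B\mid A=a)=\ca\mu_F+O(n^{-3/2})$, and the two conditions together give $\sigma_B^2=\ca\sigma_F^2+O_p(n^{-3/2})$.
\end{theorem}

\emph{Proof}: Since $\partial\ca\lambda^{uv}/\partial\theta^t=-\ca\lambda_{rs/t}\ca\lambda^{ru}\ca\lambda^{sv}$, the product rule shows that $\ca\Delta_1/\ca\eta$ is the left-hand side of (\ref{cwp}) minus the right-hand side. Thus (\ref{cwp}) says that $\ca\Delta_1=0$.

By (\ref{D2}), $n\Delta_2$ is a fixed smooth function of the derivatives of $\log\pi$ and of the five arrays in (C4), each divided by $n$. The quantity $n\ca\Delta_2$ is the same function of the conditional arrays. The arguments differ by $O(n^{-1/2})$, so $\ca\Delta_2=\Delta_2+O(n^{-3/2})$. Formula (\ref{cov}), applied to the conditional model, now gives
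\begin{equation}\label{ccov}
\pr(\psi_0\le\psi_l\mid A=a)=1-\alpha-\varphi(z)(\ca\Delta_1-\tfrac12z\Delta_2)+O(n^{-3/2}),
\end{equation}
which proves the matching property.

The two facts about $R$ follow from (\ref{mom}) and the relation $R-\mu_B\equiv-\sigma_BZ$, with $\sigma_B\in1+\ep^2\cC+\ep^3\cP$, which is derived in the Appendix. In the conditional model these give
\[
E(R-\mu_B\mid A=a)\equiv-\ca\Delta_1,\qquad \ca\sigma_F^2\equiv\sigma_B^2-\ca\Delta_2-\ca\Delta_1^2 .\qquad\qed
\]

\section{Discussion}

The original theorem also assumes that $\Delta_1=0$ and that the maximum likelihood estimator and $A$ are jointly sufficient. Neither assumption was used. Formula (\ref{ccov}) supplies a converse as well: second-order conditional matching at two distinct levels forces both $\ca\Delta_1$ and $\Delta_2$ to be $O(n^{-3/2})$. Formula (\ref{cov}) contains the unconditional results of Peers (1965) and Mukerjee \& Ghosh (1997).

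As an example, take a location-scale model with scale $\sigma$, let $A$ be the configuration, and let $\pi\propto1/\sigma$. Given $A$, the arrays $\ca\lambda_{rs}$ and $\ca\lambda_{rst}$ are constant multiples of $\sigma^{-2}$ and $\sigma^{-3}$. Hence $\pi\ca\eta\ca\lambda^{r1}$ and $\pi(\ca\nu^{rs}+\ca\tau^{rs}/3)\ca\tau^{tu}\ca\lambda_{stu}$ are constant, and $\pi\ca\tau^{rs}$ is linear in $\sigma$. It follows that $\ca\Delta_1=\ca\Delta_2=0$, whichever parameter is of interest. This agrees with the known exact matching property of the prior; see DiCiccio, Kuffner \& Young (2017).

\section*{Appendix}

\subsection*{Differentiation of expansions}

The $\theta^t$ derivative of a joint cumulant of derivatives of $L$ is a sum of such cumulants: each entry in turn gains the subscript $t$, and in one further term $L_t$ is adjoined as a new entry. This follows by differentiating the formal cumulant generating function; see Skovgaard (1986). By (C1), any such cumulant divided by $n$ therefore lies in $\cC$. The variables $\ep l_r,\ep l_{rs},\ldots$ have mean zero, and their joint cumulants of order $m\ge2$ lie in $\ep^{m-2}\cC$. Moments are polynomials in cumulants, so $E$ maps $\cP$ into $\cC$. Also, for any string of subscripts $I$,
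\[
d_t(\ep l_I)=\ep(\ep l_{It})-n^{-1}{\rm cov}(L_I,L_t),
\]
so $d_t$ maps $\cP$ into $\cP$.

To define the stochastic expansions, work in $\cP$ modulo $\ep^4$, where Taylor series terminate and obey the usual rules. The quantities $\ep K_r$, $K_{rs}/n$, $K_{rst}/n,\ldots$ belong to $\cP$. For $\xi$ with entries in $\cP$, their values at $\theta+\ep\xi$ are defined by Taylor series about $\theta$. The equation $\ep K_r(\theta+\ep\xi)=0$ for $\xi=(\bar\theta-\theta)/\ep$ has the form
\[
\xi^s=-n\lambda^{rs}\,\ep l_r+\ep\times(\text{a polynomial in $\xi$ with coefficients in $\cP$}),
\]
and is solved by iteration. This gives the expansions of $\xi$ and of the $k$'s. In particular,
\[
k_{rs}\in\lambda_{rs}/n+\ep(\ep l_{rs}+\lambda_{rst}\xi^t/n)+\ep^2\cP,
\]
as used in (\ref{V}). The expansions of $B$, $x=-B^{-1}\xi$, $Z$ and $V$ follow by expanding smooth functions of the $k$'s about the $\lambda/n$'s.

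On $G$ and at $\theta_0$, the truncated $\xi$ solves the exact equation with error $O(\ep^4n^{C\delta})$, where $C$ does not depend on $\delta$. Since $K/n$ is uniformly strictly concave, it is within the same order of the exact solution, and the same is then true of $Z$. For small $\delta$ this error is $O(\ep^3)$, so (\ref{post}) is preserved.

Applying $d_t$ to the equation for $\xi$ gives $k_{rt}+k_{rs}d_t\xi^s=0$ modulo $\ep^4$. As $(k_{rs})$ is invertible, the matrix $(d_t\xi^s)$ is minus the identity. By the chain rule, $d_t$ then annihilates the expansions of the $k$'s, and hence that of $B$. Thus $B^t_sd_t$ acts as $\partial/\partial x_s$ on the expansions, just as it does on the exact quantities. Finally, re-expanding $\ep K_r$ about $\theta+\ep\xi$ gives $\ep K_rB^r_s\equiv\partial Q/\partial x_s$. Substitution in the polynomial identities (\ref{div}) yields (\ref{div2}).

\subsection*{Relation to the signed root statistic}

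This relation is needed only for the last sentence of Theorem 1. Laplace integration over the nuisance parameter (Tierney \& Kadane, 1986) shows that, through order $\ep^2$, the posterior density of $\psi$ is proportional to $\exp\{M(\psi)+b(\psi)\}$. Here $b=\log\pi-\frac12\log\det(-L_{ij}/n)$, evaluated at the constrained maximum likelihood estimate. Near $\hat\psi$, $\ep R$ is a smooth decreasing function of $\psi$ with nonzero derivative, and $M(\psi)=M(\hat\psi)-R^2/2$. The posterior density of $R$ is therefore proportional to $\exp\{-R^2/2+\beta(\ep R)\}$, where $\beta$ includes the log Jacobian and has bounded derivatives.

Through order $\ep^2$ this exponent is quadratic, so to that order $R$ is normal, with variance $1+\ep^2\beta''(0)$. Since $\beta''(0)$ is a smooth function of the derivatives of $L/n$ and $\log\pi$ at the maximum, it lies in $\cC+\ep\cP$. This gives the stated form of $\sigma_B$.

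Both $Z$ and $-(R-\mu_B)/\sigma_B$ now have polynomial expansions in $x_1$, with leading term $x_1$, and both have standard normal posterior through order $\ep^2$. If they first differed by a term $\ep^mp(x_1)$ with $m\le2$, comparison of their distribution functions at order $\ep^m$ would give $p\varphi=0$. Hence $R-\mu_B\equiv-\sigma_BZ$.

\section*{References}

\begin{enumerate}
\item Bhattacharya, R. N. \& Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. {\it Ann. Statist.} {\bf 6}, 434--51.
\item Bickel, P. J. \& Ghosh, J. K. (1990). A decomposition for the likelihood ratio statistic and the Bartlett correction---a Bayesian argument. {\it Ann. Statist.} {\bf 18}, 1070--90.
\item Chen, L. H. Y., Goldstein, L. \& Shao, Q.-M. (2011). {\it Normal Approximation by Stein's Method}. Berlin: Springer.
\item Cornish, E. A. \& Fisher, R. A. (1938). Moments and cumulants in the specification of distributions. {\it Rev. Inst. Int. Statist.} {\bf 5}, 307--20.
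\item Datta, G. S. \& Mukerjee, R. (2004). {\it Probability Matching Priors: Higher Order Asymptotics}. New York: Springer.
\item DiCiccio, T. J., Kuffner, T. A. \& Young, G. A. (2012). Objective Bayes, conditional inference and the signed root likelihood ratio statistic. {\it Biometrika} {\bf 99}, 675--86. arXiv:1503.05876.
\item DiCiccio, T. J., Kuffner, T. A. \& Young, G. A. (2017). A simple analysis of the exact probability matching prior in the location-scale model. {\it Amer. Statist.} {\bf 71}, 302--4.
\item DiCiccio, T. J. \& Stern, S. E. (1993). On Bartlett adjustments for approximate Bayesian inference. {\it Biometrika} {\bf 80}, 731--40.
\item DiCiccio, T. J. \& Stern, S. E. (1994a). Constructing approximately standard normal pivots from signed roots of adjusted likelihood ratio statistics. {\it Scand. J. Statist.} {\bf 21}, 447--60.
\item DiCiccio, T. J. \& Stern, S. E. (1994b). Frequentist and Bayesian Bartlett correction of test statistics based on adjusted profile likelihoods. {\it J. R. Statist. Soc.} B {\bf 56}, 397--408.
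\item Mukerjee, R. \& Dey, D. K. (1993). Frequentist validity of posterior quantiles in the presence of a nuisance parameter: higher order asymptotics. {\it Biometrika} {\bf 80}, 499--505.
\item Mukerjee, R. \& Ghosh, M. (1997). Second-order probability matching priors. {\it Biometrika} {\bf 84}, 970--5.
\item Peers, H. W. (1965). On confidence sets and Bayesian probability points in the case of several parameters. {\it J. R. Statist. Soc.} B {\bf 27}, 9--16.
\item Rosenblatt, M. (1952). Remarks on a multivariate transformation. {\it Ann. Math. Statist.} {\bf 23}, 470--2.
\item Skovgaard, I. M. (1981). Transformation of an Edgeworth expansion by a sequence of smooth functions. {\it Scand. J. Statist.} {\bf 8}, 207--17.
\item Skovgaard, I. M. (1986). A note on the differentiation of cumulants of log likelihood derivatives. {\it Int. Statist. Rev.} {\bf 54}, 29--32.
\item Stein, C. (1985). On the coverage probability of confidence sets based on a prior distribution. In {\it Sequential Methods in Statistics}, Banach Center Publications {\bf 16}, 485--514. Warsaw: PWN.
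\item Tierney, L. \& Kadane, J. B. (1986). Accurate approximations for posterior moments and marginal densities. {\it J. Amer. Statist. Assoc.} {\bf 81}, 82--6.
\item Welch, B. L. \& Peers, H. W. (1963). On formulae for confidence points based on integrals of weighted likelihoods. {\it J. R. Statist. Soc.} B {\bf 25}, 318--29.
\item Weng, R. C. (2010). A Bayesian Edgeworth expansion by Stein's identity. {\it Bayesian Anal.} {\bf 5}, 741--63.
\item Weng, R. C. \& Woodroofe, M. (2000). Integrable expansions for posterior distributions for multiparameter exponential families with applications to sequential confidence levels. {\it Statist. Sinica} {\bf 10}, 693--713.
\item Woodroofe, M. (1986). Very weak expansions for sequential confidence levels. {\it Ann. Statist.} {\bf 14}, 1049--67.
\end{enumerate}

\end{document}
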